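\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\tp}[1]{{}^t\!#1}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
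\numberwithin{equation}{section}

\title{\large Special cycles and the analytic Chow groups of period domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kudla and Millson \cite{km} proved that special cycles are the coefficients of a modular form with values in cohomology. In signature $(p,2h)$ these cycles are holomorphic on an arithmetic quotient $X$ of a period domain, and for $h=1$ the modularity already holds in the Chow group. We show that it fails there for every $h\geq 2$. This comes from an analogue of Chow's theorem: $X$ has no proper closed analytic subvariety of codimension less than $h$, and every closed analytic subvariety of small codimension is a special cycle. We do not assume that $X$ is compact, and we impose no condition at infinity.
\end{abstract}

\section{Introduction}

Fix integers $p,h\geq 1$ and a quadratic space $(V,Q)$ over a totally real field $k\subset\R$. Assume that $V(\R)=V\otimes_k\R$ has signature $(p,2h)$ and that $V$ is positive definite at the other real places. Let $G=\SO(V(\R))^+$, let $K$ be a maximal compact subgroup, and let $\Gamma\subset G$ be a torsion free subgroup of finite index in the stabilizer of an $\mathcal O_k$-lattice $L$. We denote by $\D$ a component of the period domain of polarized Hodge structures on $V(\R)$ with Hodge numbers $(h,p,h)$. Its points are certain isotropic $h$-planes $F\subset V(\C)$, and it fibers over $G/K$ with compact fibers. The quotient $X=\Gamma\backslash\D$ is a complex manifold of dimension $ph+\binom h2$. It is compact when $V$ is anisotropic.

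A positive definite subspace $U$ of $V(\R)$ defines a complex submanifold
\begin{equation}
\D_U=\{F\in\D \mid F\perp U\}
\end{equation}
of codimension $h\dim U$. If $U$ is defined over $k$, the image $Z_U$ of $\D_U$ is a closed irreducible subvariety of $X$. We call it a \emph{special cycle}. For $k=\Q$ it is the locus where the vectors of $U$ are Hodge classes.

\paragraph{Modularity of special cycles.}
For $m\in k$ totally positive, let $Z(m)$ be the sum of the cycles $\Gamma_v\backslash \D_{\R v}\to X$ over the finitely many $\Gamma$-orbits of vectors $v\in L$ with $Q(v,v)=2m$. By \cite{km}, the series
\begin{equation}\label{series}
c_h(F^\vee)+\sum_{m}Z(m)\,e^{2\pi i\tr(m\tau)}
\end{equation}
is a modular form of weight $\frac p2+h$ with values in $H^{2h}(X)$. The Kudla-Millson form behind this theorem is, up to a scalar factor, the pullback of the Mathai-Quillen Thom form by a section $s_v$. This was shown by Branchereau \cite{br} in every signature. On $\D$ the section $s_v$ becomes the holomorphic section $Q(v,\cdot)$ of $F^\vee$, and Garcia \cite{ga} derived the modularity of \eqref{series} from its Koszul complex.

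Since the construction is holomorphic, one can ask whether the linear relations between the $Z(m)$ come from rational equivalences, or at least from exact sequences of coherent sheaves. For $h=1$ they do, by Borcherds \cite{bo} and Yuan-Zhang-Zhang \cite{yzz}. To answer the question for $h\geq2$ one has to know which subvarieties $X$ contains.

\paragraph{The result.}
By a subvariety we always mean an irreducible closed complex analytic subset. Volumes are taken for any $G$-invariant hermitian metric.

\begin{thm*}[Theorem \ref{main}]
Let $h\geq 2$ and let $Y\subset X$ be a subvariety of codimension $c\geq 1$.
\begin{enumerate}
\item We have $c\geq h$.
\item If $2c\leq p-2h-3$, then $Y$ is a special cycle.
\item If $h\geq3$, if $Y$ has finite volume and if $c<p+h-1$, then $Y$ is a special cycle.
\item If $h=2$, if $Y$ has finite volume and if $\dim Y\geq2$, then either $Y$ satisfies Griffiths transversality, or $Y$ is the image of the twistor space of a totally geodesic quaternionic submanifold of $G/K$.
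\end{enumerate}
\end{thm*}

The first two statements make no assumption on the behaviour of $Y$ in the cusps. In the last two the volume condition is automatic when $X$ is compact, and the bound $p+h-1$ is sharp.

\begin{cor*}[Corollary \ref{chow}]
If $h\geq2$, the special cycles of codimension $h$ are linearly independent in the analytic Chow group $\CH^h(X)$. The series \eqref{series} is therefore not modular with values in $\CH^h(X)\otimes\C$. If $X$ is compact, the structure sheaves of these cycles are also linearly independent in the Grothendieck group of coherent sheaves.
\end{cor*}

Thus Borcherds products have no analogue on $X$ for $h\geq 2$. We do not decide Kudla's conjecture on the Chow groups of unitary Shimura varieties of higher rank; see \cite{gt} for that problem. These varieties map to $X$, and the corollary shows that the expected rational equivalences cannot be pulled back from $X$.

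The proof has two parts. An integral formula treats subvarieties of finite volume. We then reach the general case by intersecting $Y$ with two families of compact subvarieties of $X$.

For $h\geq2$ it was known that $X$ is not K\"ahler when it is compact \cite{ct}, and that it is never algebraic \cite{grt}. The case of divisors is close to the vanishing theorems of \cite{gs,ls} and to the study of pseudoconcavity in \cite{hu}, and we claim no novelty for it. Our integration by parts adapts an argument of Demailly \cite{de}, with an indefinite closed form in place of a K\"ahler form. For $h=2$ the Hessian that it involves was computed in \cite{dlm}. The passage from tangent spaces to homogeneity is in the spirit of Gray \cite{gr} and Bryant \cite{bry}.

\section{The period domain}

From now on we assume that $h\geq2$.

\subsection{The domain $\D$}

The domain $\D$ is one of the two components of the set of $h$-planes $F\subset V(\C)$ such that $Q(f,f)=0$ and $Q(f,\bar f)<0$ for all nonzero $f\in F$. Taking the real points of $F\oplus\bar F$ gives a map
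\begin{equation}
\varpi\colon\D\longrightarrow G/K
\end{equation}
to the space of negative $2h$-planes. Fix a point $o\in\D$ above $eK$. Its stabilizer is $\Un(h)\times\SO(p)$. The fiber through $o$ is the compact complex submanifold $C=\SO(2h)/\Un(h)$, of dimension $\binom h2$.

\subsection{The structure equations}

Choose a basis $f=(f_1,\dots,f_h)$ of $o$ with $Q(f_\mu,\bar f_\nu)=-\delta_{\mu\nu}$, and a real orthonormal basis $e=(e_1,\dots,e_p)$ of $(o\oplus\bar o)^\perp$. We view the elements of $G$ as frames over $\D$. In the basis $(f,e,\bar f)$ the Maurer-Cartan form is
\begin{equation}\label{mc}
\Xi=\begin{pmatrix}a&\eta^*&\bar\theta\\ \eta&b&\bar\eta\\ \theta&\tp\eta&\bar a\end{pmatrix},
\qquad d\Xi=-\Xi\wedge\Xi .
\end{equation}
Here $a$ is skew-hermitian, $b$ is real and skew-symmetric, and $\eta$ and $\theta$ take values in
\[
\n_1=M_{p\times h}(\C),\qquad \n_2=\{s\in M_h(\C)\mid \tp s=-s\}.
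\]
The entries of $\eta$ and $\theta$ span the forms of type $(1,0)$. A frame thus identifies the holomorphic tangent space of $\D$ with $\n_1\oplus\n_2$, and the second summand is tangent to the fiber of $\varpi$.

We use the same letters for the associated bundles. Then $\n_1=\Hom(F,F^\perp/F)$ is the holomorphic \emph{horizontal} subbundle of $T\D$, and we give $\n_2$ the holomorphic structure of $T\D/\n_1$. Griffiths transversality means being tangent to $\n_1$. The forms $a$, $b$ and $\bar a$ are the Chern connections of $F$, $F^\perp/F$ and $V(\C)/F^\perp$. Hence the Chern connections of $\n_1$ and $\n_2$ are
\[
\nabla x=dx+bx-xa,\qquad \nabla s=ds+\bar as-sa,
\]
and \eqref{mc} gives
\begin{equation}\label{structure}
d^\nabla\eta=-\bar\eta\wedge\theta,\qquad
d^\nabla\theta=-\tp\eta\wedge\eta,\qquad
da+a\wedge a=-\eta^*\wedge\eta-\bar\theta\wedge\theta .
\end{equation}

For $x,y\in\n_1$ and $s,t\in\n_2$ put
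\[
\langle x,y\rangle=\tr(xy^*),\quad \langle s,t\rangle=\tfrac12\tr(st^*),\quad
[x,y]=\tp x\,y-\tp y\,x,\quad J_sx=\bar xs .
\]
These operations are equivariant under $\Un(h)\times\SO(p)$, so they are parallel. The operator $J_s$ is antilinear, and
\begin{equation}\label{adjoint}
\langle[x,y],s\rangle=\langle y,J_sx\rangle .
\end{equation}
We also write $\n_1=\R^p\otimes_\R E$, where $E=\C^h$ is the space of rows. Then $J_s$ acts on the factor $E$.

\subsection{Curvature}

Define invariant forms on $\D$ by
\[
\omega_1=i\sum_{\alpha,\mu}\eta_{\alpha\mu}\wedge\bar\eta_{\alpha\mu},\qquad
\omega_2=i\sum_{\mu<\nu}\theta_{\mu\nu}\wedge\bar\theta_{\mu\nu},\qquad
\omega=\omega_1-2\omega_2 .
\]
The next lemma is a case of the computations in \cite{gs}. We need the exact constants.

\begin{lem}\label{curv}
The form $\omega$ is closed. For $x\in\n_1$ and $s\in\n_2$, the curvature $R$ of $\n_2$ satisfies
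$\langle R(x,\bar x)s,s\rangle=-|J_sx|^2$.
\end{lem}

\begin{proof}
The trace of the last equation in \eqref{structure} gives $\omega=i\,d\tr a$. The same equation shows that the curvatures of $a$ and $\bar a$ take the values $x^*x$ and $-\tp x\,\bar x$ on $(x,\bar x)$. Hence $R(x,\bar x)s=-\tp x\,\bar xs-sx^*x$. Each of these two terms contributes $-\frac12|\bar xs|^2$.
\end{proof}

\subsection{Cycles}

The \emph{analytic Chow group} $\CH^c(X)$ is the group of locally finite integral combinations of subvarieties of codimension $c$, modulo locally finite sums of divisors of meromorphic functions on subvarieties of codimension $c-1$.

To recognize special cycles we use Ratner's theorem \cite{ra} in the following form. If $M\subset G$ is generated by unipotent one-parameter subgroups, then the closure of $\Gamma M$ is $\Gamma M'$, where $M'\supset M$ is a closed connected subgroup in which $\Gamma\cap M'$ is a lattice.

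\begin{lem}\label{rational}
Let $U\subset V(\R)$ be positive definite, with $\dim U<p$ and $\dim U<\dim U^\perp$. If the distinct $\Gamma$-translates of $\D_U$ form a locally finite family, then $U$ is defined over $k$.
\end{lem}

\begin{proof}
Let $G_U$ be the stabilizer of $U$. By local finiteness $\Gamma G_U$ is closed in $G$. Apply Ratner's theorem to the noncompact simple group $M=\SO(U^\perp)^+$. The connected group $M'$ lies in the countable union of cosets $\Gamma G_U$, hence in $\SO(U)\times M$. So $\Gamma\cap M'$ projects to a lattice in $M$. This lattice is Zariski dense by Borel's density theorem, and $\Gamma\cap M'$ acts irreducibly on $U^\perp\otimes\C$. Now $V(\C)$ has at most one irreducible submodule of more than half its dimension. That submodule is stable under $\operatorname{Aut}(\C/k)$, so $U^\perp$ and $U$ are defined over $k$.
\end{proof}

\section{An integral formula}

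\subsection{The bundles $H$ and $S$}

Let $Y\subset X$ be a subvariety and $\Yt$ its preimage in $\D$. Let $Y^\circ$ be the set of smooth points where the holomorphic map $\theta\colon TY\to\n_2$ has maximal rank. Its complement in $Y$ has measure zero. On $Y^\circ$ we have holomorphic subbundles
\[
H=TY\cap\n_1\subset\n_1,\qquad S=\theta(TY)\subset\n_2,
\]
whose ranks we denote by $n$ and $r$. There is a unique smooth linear map $\lambda$ from $S$ to the orthogonal complement of $H$ in $\n_1$ such that
\begin{equation}
TY=H\oplus N,\qquad N=\{\xi(s)\mid s\in S\},\qquad \xi(s)=(\lambda s,s).
\end{equation}
Let $s_1,\dots,s_r$ be a local holomorphic frame of $S$. On $Y^\circ$ we can write $\theta=\sum\sigma_\mu s_\mu$, where the $\sigma_\mu$ are holomorphic $1$-forms vanishing on $H$. By \eqref{structure},
\begin{equation}\label{levi}
\sum_\mu d\sigma_\mu(x,y)\,s_\mu=-[x,y]\qquad\text{for } x,y\in H .
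\end{equation}
In particular $[H,H]\subset S$.

\subsection{The pointwise identity}

Suppose that $n,r\geq1$, and put $\Psi=\omega_2^r/r!$. Although $\omega$ is indefinite, it is positive on $H$. Therefore $\Psi\wedge\omega^n/n!$ is a positive volume form on $Y^\circ$.

\begin{prop}\label{bochner}
On $Y^\circ$ we have
\[
i\partial\bar\partial\Psi\wedge\frac{\omega^{n-1}}{(n-1)!}=\delta\cdot\Psi\wedge\frac{\omega^n}{n!}
\]
for a real function $\delta$ satisfying
\begin{equation}\label{squares}
\delta\ \geq\ \sum_{\alpha,\mu}\operatorname{dist}(J_{s_\mu}x_\alpha,H)^2+\sum_{\alpha<\beta}\bigl|\lambda[x_\alpha,x_\beta]\bigr|^2 .
\end{equation}
Here $(x_\alpha)$ and $(s_\mu)$ are orthonormal bases of $H$ and $S$.
\end{prop}

\begin{proof}
Take a holomorphic frame of $S$ as above. Put $\sigma=\sigma_1\wedge\dots\wedge\sigma_r$ and $e^\phi=|s_1\wedge\dots\wedge s_r|^2$, so that $\Psi=i^{r^2}e^\phi\sigma\wedge\bar\sigma$. We may assume that at the given point the frame is orthonormal and $d\phi=0$. At that point
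\begin{equation}\label{hessian}
i\partial\bar\partial\Psi=i\partial\bar\partial\phi\wedge\Psi+i^{(r+1)^2}d\sigma\wedge d\bar\sigma .
\end{equation}
Write $\delta=\delta_1+\delta_2$ accordingly.

The form $\Psi$ has top degree along $N$, so $\delta_1=\sum_\alpha\partial\bar\partial\phi(x_\alpha,\bar x_\alpha)$. The curvature of $\det S$ is $-\partial\bar\partial\phi$, and curvature decreases in holomorphic subbundles. Lemma \ref{curv} therefore gives
\begin{equation}\label{delta1}
\delta_1\geq\sum_{\alpha,\mu}|J_{s_\mu}x_\alpha|^2 .
\end{equation}

For $\delta_2$, let $(x^\alpha,\sigma_\mu)$ be the basis dual to $(x_\alpha,\xi(s_\mu))$, and put $t_{\alpha\beta}=[x_\alpha,x_\beta]$. We have $d\sigma=\sum_\mu d\sigma_\mu\wedge\iota_{\xi(s_\mu)}\sigma$. By \eqref{levi} there are scalars $u_\alpha$ such that
\begin{equation}\label{dsigma}
d\sigma=\sum_\alpha u_\alpha\,x^\alpha\wedge\sigma-\sum_{\alpha<\beta}x^\alpha\wedge x^\beta\wedge\iota_{\xi(t_{\alpha\beta})}\sigma .
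\end{equation}
Since $\lambda S$ is orthogonal to $H$, the restriction of $\omega$ to $H\oplus N$ is a direct sum $\omega_H+\omega_N$, where
\[
\omega_H=i\sum_\alpha x^\alpha\wedge\bar x^\alpha,\qquad
-i\,\omega_N\bigl(\xi(t),\overline{\xi(t)}\bigr)=|\lambda t|^2-2|t|^2 .
\]
Now expand $d\sigma\wedge d\bar\sigma\wedge\omega^{n-1}$. A term of \eqref{dsigma} pairs only with its own conjugate, because $\omega_H$ supplies $x^\alpha$ and $\bar x^\alpha$ together. The terms of the first sum are completed by $\omega_H^{n-1}/(n-1)!$. Those of the second sum are completed by $\omega_N\wedge\omega_H^{n-2}/(n-2)!$, and for $\xi\in N$ we have
\[
i^{(r-1)^2}\iota_\xi\sigma\wedge\overline{\iota_\xi\sigma}\wedge\omega_N=-i\,\omega_N(\xi,\bar\xi)\,\Psi .
\]
We obtain
\begin{equation}\label{delta2}
\delta_2=\sum_\alpha|u_\alpha|^2+\sum_{\alpha<\beta}\bigl(|\lambda t_{\alpha\beta}|^2-2|t_{\alpha\beta}|^2\bigr).
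\end{equation}
Finally, since $t_{\alpha\beta}\in S$, equation \eqref{adjoint} gives
\[
2\sum_{\alpha<\beta}|t_{\alpha\beta}|^2=\sum_{\alpha,\beta,\mu}|\langle x_\beta,J_{s_\mu}x_\alpha\rangle|^2 .
\]
This is the sum of the squared lengths of the projections of the $J_{s_\mu}x_\alpha$ to $H$. Adding \eqref{delta1} and \eqref{delta2} proves \eqref{squares}.
\end{proof}

\subsection{Integration}

\begin{prop}\label{integrated}
If $Y$ has finite volume, then $J_SH\subset H$ and $\lambda[H,H]=0$ on $Y^\circ$.
\end{prop}

\begin{proof}
Both statements are trivial if $n=0$ or $r=0$. Otherwise put $\gamma=i\bar\partial\Psi\wedge\omega^{n-1}$. As $\omega$ is closed, $d\gamma=i\partial\bar\partial\Psi\wedge\omega^{n-1}$. The forms $\gamma$ and $d\gamma$ are $G$-invariant, hence bounded on $X$.

Since $X$ is complete, there are smooth compactly supported functions $0\leq\chi_j\leq1$ that converge pointwise to $1$ and satisfy $|d\chi_j|\leq1/j$. The current of integration over $Y$ is closed, so
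\[
\int_Y\chi_j\,d\gamma=-\int_Yd\chi_j\wedge\gamma=O\bigl(\operatorname{vol}(Y)/j\bigr).
\]
Thus $\int_Yd\gamma=0$, and the right side of \eqref{squares} vanishes identically.
\end{proof}

\section{Computation of the subvarieties}

\subsection{Subvarieties that contain the fibers}

We say that $Y$ is \emph{saturated} if $S=\n_2$ and $\lambda=0$ on $Y^\circ$. This means that $TY=H\oplus\n_2$. No volume condition is needed in the next proposition.

\begin{prop}\label{homog}
Suppose that $Y$ is saturated. Then $H$ is stable under $J_s$ for every $s\in\n_2$. Each irreducible component of $\Yt$ is of the form $\varpi^{-1}(\Sigma)$, where $\Sigma\subset G/K$ is complete and totally geodesic. If in addition $H=W\otimes E$ for a subspace $W\subset\R^p$, then each component is of the form $\D_U$ with $\dim U=p-\dim W$.
\end{prop}

\begin{proof}
Local sections $x$ of $H$ and $s$ of $\n_2$ are vector fields on $Y^\circ$. Evaluate the first equation of \eqref{structure} on $(\bar x,s)$. Since $\eta$ vanishes on both fields, $J_sx$ is the value of $\eta$ on their commutator. Hence $J_sx\in H$.

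The vectors $J_sx$ span $H$. Indeed, by \eqref{adjoint} we have $\langle y,J_sx\rangle=-\langle x,J_sy\rangle$. So a vector $y\in H$ orthogonal to all of them is killed by every $J_s$, and is zero.

The bundle $H$ is holomorphic, so it is preserved by $\nabla_{\bar\zeta}$ for every $\zeta$ of type $(1,0)$ tangent to $Y$. As $J_s$ is antilinear,
\[
\nabla_\zeta(J_sx)=J_{\nabla_\zeta s}\,x+J_s\nabla_{\bar\zeta}\,x\ \in H .
\]
Therefore $H$ is parallel.

Over a small connected open subset of $\Yt$ above $Y^\circ$, let $P\subset G$ be the set of frames in which $H$ is a fixed subspace $H_0$ of $\n_1$. Let $\m$ be the subspace of the Lie algebra of $G$ defined by the conditions that $\eta\in H_0$ and that $(a,b)$ preserves $H_0$, with $\theta$ arbitrary. Since $H$ is parallel, $P$ is a submanifold and $\Xi$ maps each of its tangent spaces onto $\m$. Hence $\m$ is the Lie algebra of a connected subgroup $M$, and $P$ contains an open subset of a coset $gM$.

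The algebra $\m$ is stable under the Cartan involution $\eta\mapsto-\eta$. So $\Sigma=gMK/K$ is complete and totally geodesic. Moreover $\m$ contains all the directions $\theta$, and these generate a group that is transitive on the symmetric space $C$. Thus $gMo=\varpi^{-1}(\Sigma)$. This is a closed connected complex submanifold which has an open subset in common with $\Yt$, so it is a component of $\Yt$. The other components are its $\Gamma$-translates.

If $H_0=W\otimes E$, then $\Sigma$ is the space of negative planes orthogonal to $U=gW'$. Here $W'$ is the orthogonal complement of $W$ in the span of $e_1,\dots,e_p$.
\end{proof}

For $h=2$ and $|s|=1$ we have $J_s^2=-1$, and the operators $i$ and $J_s$ generate a quaternionic structure on $G/K$. The manifold $\Sigma$ is then quaternionic, and $\varpi^{-1}(\Sigma)$ is its \emph{twistor space}.

\subsection{The tangent spaces}

In the next lemma, codimensions are taken in $\n_1$ and $\n_2$.

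\begin{lem}\label{linear}
Let $H\subset\n_1$ and $S\subset\n_2$ be complex subspaces with $[H,H]\subset S$.
\begin{enumerate}
\item If $S\neq\n_2$, then $\codim H\geq p$.
\item Suppose that $h\geq3$ and $J_SH\subset H$. If $S=\n_2$, then $H=W\otimes E$ for some $W\subset\R^p$. If $S\neq\n_2$, then $\codim H+\codim S\geq p+h-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t\neq0$ be orthogonal to $S$. By \eqref{adjoint} we have $J_tH\perp H$. Since $J_t$ has rank $p\rk t$ on $\n_1$, it follows that
\begin{equation}\label{isotropic}
2\codim H\geq p\rk t,
\end{equation}
with equality only if $H\supset\ker J_t$. As $\rk t\geq2$, this proves the first part.

For the second part, let $\mathcal A\subset\End_\R(E)$ be the real algebra generated by $i$ and the $J_s$ with $s\in S$. Then $H$ is an $\mathcal A$-submodule of $\R^p\otimes E$. The generators are skew-adjoint. Hence $\mathcal A$ is semisimple, and its commutant $\mathcal A'$ is stable under adjoints. There are three cases.

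\emph{Case 1: $\mathcal A'=\R$.} Then $\mathcal A=\End_\R(E)$ and $H=W\otimes E$. If $W\neq0$, then $[H,H]=\n_2$ and so $S=\n_2$. If $W=0$, then $\codim H=ph\geq p+h-1$.

\emph{Case 2: $\mathcal A'$ contains a self-adjoint element that is not a scalar.} Its eigenspaces give an orthogonal splitting of $E$ into two nonzero complex subspaces stable under $J_S$. Call their dimensions $h_1$ and $h_2$. In an adapted unitary basis $S$ consists of block diagonal matrices, so $\codim S\geq h_1h_2\geq h-1$. We conclude by the first part.

\emph{Case 3: neither holds.} Then $\mathcal A'$ contains a skew-adjoint $I$ with $I^2=-1$. The operator $iI$ is a complex linear self-adjoint involution that anticommutes with $J_S$. Let $E_\pm$ be its eigenspaces, of dimensions $h_+\geq h_-$ after possibly changing the sign of $I$. In an adapted basis the diagonal blocks of the elements of $S$ vanish. Hence
\[
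\codim S\geq\binom{h_+}2+\binom{h_-}2\geq h-2 .
\]
If $\codim S\geq h-1$ we conclude as before. Otherwise $(h_+,h_-)$ is $(2,2)$ or $(2,1)$, the space $S$ consists of all the matrices in $\n_2$ with vanishing diagonal blocks, and we must show that $\codim H>p$.

For $(2,2)$, apply \eqref{isotropic} to a block diagonal $t$ of rank $4$. For $(2,1)$, the equality $\codim H=p$ would force $H\supset\R^p\otimes E_-$. Since $J_SE_-=E_+$, this would give $H=\n_1$, which is absurd.

In Cases 2 and 3 we found that $S\neq\n_2$. So $S=\n_2$ occurs only in Case 1, where $H=W\otimes E$.
\end{proof}

\begin{prop}\label{transverse}
If $Y$ has finite volume, $S=\n_2$ and $H\neq0$, then $Y$ is saturated.
\end{prop}

\begin{proof}
By Proposition \ref{integrated} the space $H$ is stable under all the $J_s$, and it is enough to show that $[H,H]=\n_2$. If $t$ is orthogonal to $[H,H]$, then $J_tH\subset H\cap H^\perp=0$. For $h=2$ this forces $t=0$, because a nonzero $t$ is invertible. For $h\geq3$ it forces $t=0$, because $H=W\otimes E$ with $W\neq0$.
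\end{proof}

\subsection{Slicing by deformations of the fibers}

We now turn to subvarieties whose volume is not known to be finite. In codimension less than $h$ we bound the volume by intersection numbers with the complex translates of $C$.

\begin{lem}\label{generic}
Let $T\subset T_o\D$ be a complex subspace of codimension $c$, with $1\leq c<h$. There are elements $g\in\SO(V(\C))$, arbitrarily close to $1$, such that $go=o$ and $T+T_o(gC)=T_o\D$.
\end{lem}

\begin{proof}
For $x\in\n_1$ put
\[
g_x=\exp\begin{pmatrix}0&x^*&0\\0&0&\bar x\\0&0&0\end{pmatrix}.
\]
This element fixes $o$, and $T_o(g_xC)=\{(J_sx,s)\mid s\in\n_2\}$. By \eqref{adjoint}, transversality fails exactly when $[x,y]+t=0$ for some nonzero $(y,t)\in T^\perp$.

In that case $y\neq0$. Taking $x$ supported in a row where $y$ is nonzero, we see that $x\mapsto[x,y]$ has rank at least $h-1$. So each point of $\mathbb P(T^\perp)$ excludes at most an affine subspace of $\n_1$ of codimension at least $h-1$. Since $\dim\mathbb P(T^\perp)=c-1<h-1$, a general $x$ is not excluded.
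\end{proof}

\begin{prop}\label{volume}
A subvariety $Y\subset X$ of codimension $c$, with $1\leq c<h$, has finite volume.
\end{prop}

\begin{proof}
Let $\mathcal U$ be a neighbourhood of $1$ in $\SO(V(\C))$ with $\mathcal UC\subset\D$. The action map $A\colon\mathcal U\times C\to\D$ is a holomorphic submersion. Let $\rho\geq0$ be a compactly supported form of top degree on $\mathcal U$ that is positive near $1$, and let $\kappa$ be a K\"ahler form on $C$. Since $\dim C\geq h-1\geq c$, we can define
\[
\Omega=A_*\bigl(\rho\wedge\kappa^{\dim C-c}\bigr).
\]
This is a smooth closed form with compact support on $\D$, of bidegree $(\dim Y,\dim Y)$.

Let $T\subset T_y\D$ be a complex subspace of codimension $c$. The value of $\Omega$ on $T$ is the integral over $A^{-1}(y)$ of a nonnegative density. This density is positive at $(g,g^{-1}y)$ when $\rho(g)>0$ and $gC$ is transverse to $T$. So $\Omega$ is nonnegative on every such $T$, and by Lemma \ref{generic} it is positive on every such $T$ when $y=o$. The Grassmannian is compact. Hence on some relatively compact neighbourhood $B$ of $o$, the form $\Omega$ dominates $\varepsilon$ times the volume form of each $T$, for some $\varepsilon>0$.

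As $G$ is connected, the forms $g_*\Omega$ with $g\in G$ all have the same class in compactly supported cohomology. Therefore
\[
\varepsilon\operatorname{vol}(\Yt\cap gB)\leq\int_{\Yt}g_*\Omega=\int_{\Yt}\Omega\qquad\text{for all }g\in G .
\]
Integrate over $g\in\Gamma\backslash G$, which has finite measure. The left side unfolds to a positive multiple of $\operatorname{vol}(Y)$.
\end{proof}

\subsection{Slicing by compact quotients of smaller period domains}

In codimension $h$ or more, the previous argument fails: Lemma \ref{generic} is false for the tangent space of $\D_U$. We use larger compact subvarieties, which come from a real quadratic field.

\begin{lem}\label{compactslices}
Suppose that $k=\Q$, that $c\geq1$ and that $2c\leq p-2h-3$. Consider the positive definite subspaces $U\subset V(\R)$ of dimension $p-c$. Those for which a subgroup of $\Gamma$ acts cocompactly on $\D_U$ are dense.
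\end{lem}

\begin{proof}
Let $V'$ be a quadratic space over $\Q(\sqrt2)$ of signature $(c,2h)$ at one real place and $(c+2h,0)$ at the other. Its trace form over $\Q$ has signature $(2c+2h,2h)$, so it embeds in $V$ over $\R$. The codimension is $p-2c-2h\geq3$, so it also embeds at every finite place. By the Hasse-Minkowski theorem it embeds over $\Q$.

Let $U_0\subset V(\R)$ be the orthogonal complement of the indefinite summand of $V'\otimes_\Q\R$. It is positive definite of dimension $p-c$. The subgroup $\operatorname{Res}_{\Q(\sqrt2)/\Q}\SO(V')$ of $\SO(V)$ is anisotropic, and the identity component of its real points is transitive on $\D_{U_0}$. Arithmetic subgroups of anisotropic groups are cocompact \cite{bh}. Hence $U_0$ has the required property, and so does $gU_0$ for every rational $g\in G$. Such elements are dense in $G$.
\end{proof}

\begin{prop}\label{small}
A subvariety $Y\subset X$ of codimension $c\geq1$ with $2c\leq p-2h-3$ is saturated.
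\end{prop}

\begin{proof}
Since $c<p$, Lemma \ref{linear} gives $S=\n_2$, and so $H$ has codimension $c$. If $X$ is compact we apply Proposition \ref{transverse}. We may therefore assume that $k=\Q$.

Let $y\in\Yt$ lie above $Y^\circ$. There are $c$ elementary matrices that span a complement of $H_y$. Hence there is a subspace $W\subset\R^p$ of dimension $c$ such that $H_y+W\otimes E=\n_1$. Let $\D_U$ be the subdomain through $y$ with tangent space $(W\otimes E)\oplus\n_2$. It is transverse to $\Yt$ at $y$.

By Lemma \ref{compactslices} we can move $U$ slightly, so that a subgroup $\Gamma'\subset\Gamma$ acts cocompactly on $\D_U$. The new subdomain meets $\Yt$ transversally at a point $y'$ as close to $y$ as we wish. Its horizontal tangent space $H'$ still satisfies $H+H'=\n_1$ near $y'$.

It follows that the tangent spaces of $\Yt\cap\D_U$ near $y'$ project onto $\n_2$. Their horizontal part is $H\cap H'$, of dimension $ch-c>0$. On the other hand $\Gamma'\backslash(\Yt\cap\D_U)$ is a compact analytic space. Its component through $y'$ maps onto a compact subvariety of $X$, and this subvariety is saturated by Proposition \ref{transverse}. Thus $\n_2\subset T_{y'}\Yt$. Letting $y'$ tend to $y$ gives $\n_2\subset T_y\Yt$.
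\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $h\geq 2$ and let $Y\subset X$ be a subvariety of codimension $c\geq 1$.
\begin{enumerate}
\item We have $c\geq h$.
\item If $2c\leq p-2h-3$, then $Y$ is a special cycle.
\item If $h\geq3$, if $Y$ has finite volume and if $c<p+h-1$, then $Y$ is a special cycle.
\item If $h=2$, if $Y$ has finite volume and if $\dim Y\geq2$, then either $Y$ satisfies Griffiths transversality, or $Y$ is the image of the twistor space of a totally geodesic quaternionic submanifold of $G/K$.
\end{enumerate}
\end{thm}

\begin{proof}
We go through the statements in reverse order.

\emph{Statement 4.} Here $\n_2$ is a line. If $S=0$, then $Y$ is horizontal. Otherwise $S=\n_2$ and $H\neq0$, and we apply Propositions \ref{transverse} and \ref{homog}.

\emph{Statement 3.} We have $c=\codim H+\codim S$. By Proposition \ref{integrated} and Lemma \ref{linear}, we get $S=\n_2$ and $H=W\otimes E$. Moreover $W\neq0$, since $c<ph$. By Propositions \ref{transverse} and \ref{homog}, the components of $\Yt$ are the translates of some $\D_U$, with $\dim U=c/h<p$. They form a locally finite family, and $2c/h<p+2h$. Lemma \ref{rational} shows that $Y=Z_U$.

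\emph{Statement 2.} By Proposition \ref{small} the subvariety $Y$ is saturated. By Proposition \ref{homog} and Lemma \ref{rational}, it remains to show that $H=W\otimes E$. For $h\geq3$ this is Lemma \ref{linear}.

For $h=2$, fix a nonzero $u\in E$. The real codimension of $H$ is $2c<p$, so $H$ contains $w\otimes u$ for some nonzero $w\in\R^p$. As $H$ is quaternionic, it contains $w\otimes E$. The Lie algebra $\m$ from the proof of Proposition \ref{homog} then contains the copy of $\so(1,4)$ generated by $w\otimes E$. In particular it contains the subalgebra $\so(4)$ that acts on $E$. This subalgebra preserves the $-1$-eigenspace of the Cartan involution on $\m$, which is $H$. Since $\so(4)$ is absolutely irreducible on $E=\R^4$, we get $H=W\otimes E$.

\emph{Statement 1.} Suppose that $c<h$. By Proposition \ref{volume} the volume of $Y$ is finite. If $h\geq3$, then $Y$ is special by Statement 3, so $h$ divides $c$, a contradiction. If $h=2$, then $\dim Y=2p$. But twistor spaces have odd dimension, and by Lemma \ref{linear} a horizontal subvariety has dimension at most $p$. This contradicts Statement 4.
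\end{proof}

\begin{cor}\label{chow}
Let $h\geq2$.
\begin{enumerate}
\item The special cycles of codimension $h$ are linearly independent in $\CH^h(X)$. The cycles $Z(m)$ span a subgroup of infinite rank, and \eqref{series} is not modular with values in $\CH^h(X)\otimes\C$.
\item Let $c\geq1$. Suppose that $2c\leq p-2h-3$, or that $X$ is compact, $h\geq3$ and $c<p+h-1$. Then $\CH^c(X)$ is the group of locally finite formal sums of special cycles of codimension $c$. In particular it vanishes unless $h$ divides $c$.
\item If $X$ is compact, the structure sheaves of the special cycles of codimension $h$ are linearly independent in the Grothendieck group of coherent analytic sheaves.
\end{enumerate}
\end{cor}

\begin{proof}
\emph{Statement 1.} There is no subvariety of codimension $h-1$, so there are no rational equivalences in codimension $h$. Every point of $\D$ lies on $\D_U$ for some positive real line $U$, and the lines defined over $k$ are dense. Hence the union of the $Z(m)$ is dense in $X$, and infinitely many distinct subvarieties occur in them. Each $Z(m)$ is a finite sum, so their span has infinite rank. The coefficients of a modular form of given weight and level span a space of finite dimension.

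\emph{Statement 2.} By the theorem, every proper subvariety of codimension at most $c$ is special. If $h$ divides $c$, there is then none of codimension $c-1$.

\emph{Statement 3.} Let $\mathcal C$ be the category of coherent sheaves and $\mathcal T$ the subcategory of torsion sheaves. Every torsion sheaf is supported in codimension at least $h$. Taking multiplicities gives a homomorphism $z$ from $K_0(\mathcal T)$ to the free abelian group of cycles of codimension $h$. Quillen's localization theorem \cite[\S5, Theorem 5]{qu} gives an exact sequence
\[
K_1(\mathcal C/\mathcal T)\longrightarrow K_0(\mathcal T)\longrightarrow K_0(\mathcal C).
\]
It suffices to show that $z$ vanishes on the image of the first map.

The objects of $\mathcal C/\mathcal T$ have finite length, bounded by their rank. A simple object is represented by a torsion free sheaf $\mathcal F$. Since torsion sheaves are supported in codimension at least $2$, its endomorphism algebra embeds in $\End(\mathcal F^{\vee\vee})$, which is finite dimensional. This division algebra is therefore $\C$. By d\'evissage \cite[\S5, Theorem 4]{qu}, the group $K_1(\mathcal C/\mathcal T)$ is a direct sum of copies of $\C^\times$. It is divisible, so it maps to zero in any free abelian group.
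\end{proof}

\section{Examples}

\begin{enumerate}
\item The primitive cohomology of a quintic surface has Hodge numbers $(4,44,4)$. The corresponding quotient $X$ is not compact and has dimension $182$. Its proper subvarieties of codimension at most $16$ are exactly the Noether-Lefschetz loci $Z_U$ of codimension $4$, $8$, $12$ and $16$, and there is no rational equivalence between them. For subvarieties of finite volume the classification extends to codimension $46$.

\item The bound $p+h-1$ cannot be improved. Let $P\subset V$ be a plane defined over $k$ with $P(\R)$ negative definite, and let $\ell\subset P(\C)$ be an isotropic line. The set $\{F\in\D\mid F\supset\ell\}$ is a period domain for $P^\perp$, with Hodge numbers $(h-1,p,h-1)$. Its image in $X$ is a subvariety of finite volume and of codimension $p+h-1$. It contains no fiber of $\varpi$, so it is not of the form $Z_U$.

\item For $h=2$ Griffiths transversality is often automatic. Let $B$ be a connected compact K\"ahler manifold, and let $f\colon B\to X$ be holomorphic of generic rank at least $2$. Formula \eqref{hessian}, applied to $X$ itself, reads
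\[
i\partial\bar\partial\omega_2=\omega_1\wedge\omega_2+d\sigma\wedge d\bar\sigma
\]
at each point, and both terms on the right are positive. Pull back to $B$ and integrate against a power of the K\"ahler form. This gives $f^*(\eta_{\alpha\mu}\wedge\theta_{12})=0$ for all $\alpha$ and $\mu$. So $f$ has rank one wherever $f^*\theta\neq0$. Hence $f^*\theta=0$, and $f$ is the period map of a variation of Hodge structure.
\end{enumerate}

\end{document}
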